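# Low-temperature dynamics of weakly frustrated ±J systems: Plateaus and algebraic decay at all system sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate the spin correlation function of the ±J Ising model to its energy landscape, uniformly in the system size. Let the concentration $p$ of antiferromagnetic bonds be small. In every dimension $d\ge2$ and at every temperature $T$ on or below the Nishimori line, the averaged correlation function approaches its final value algebraically. The exponent lies between two constant multiples of $T\ln(1/p)$. As $T\to0$ the decay resolves into plateaus, whose heights are given by mean Hamming distances inside the valleys.

## 1 Introduction

Disorder and frustration divide the low-energy states of a spin system into valleys, and the passages between valleys govern its relaxation. Krawczyk and Kobe [1] studied this in a ±J sample of $4\times4\times4$ spins. Their simulations show a plateau of the correlation function near $1-2\bar h/N$, where $\bar h$ is the mean Hamming distance in a ground-state cluster, followed by an activated decay. For a fixed system and $T\to0$, such behaviour is described by the theory of metastable Markov chains [2,3]. That theory gives no control as $N$ grows.

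For large ordered systems with random exchange, Huse and Fisher [4] predicted a power-law decay. For disordered ferromagnets, Wouts [5] proved a power-law lower bound in $d\ge2$ and an upper bound in $d=2$. Even for the pure ferromagnet in $d\ge3$, the relaxation bound of Gheissari and Sinclair [6] is only $\exp(-c(\ln t)^{1/(d-1)})$; much more is known in the plane [7]. These works concern unfrustrated, monotone systems. The bounds of [8,9] concern the paramagnetic Griffiths phase.

In this work we prove both sides of the Huse–Fisher law for a frustrated model in all dimensions, and determine the order of its exponent down to $T\to0$. We also prove the plateau formula of [1], and its extension to higher barriers, uniformly in $N$. We know of no earlier power-law upper bound in the ordered phase of a frustrated model with random bonds. Both theorems require small $p$. The inequality behind the upper bound holds for every sample.

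## 2 Model and landscape

The Hamiltonian is
$$H=-\sum_{\langle xy\rangle}J_{xy}S_xS_y$$
on a cube $\Lambda\subset\mathbb Z^d$ with $N=L^d$ sites, where $S=+1$ outside $\Lambda$. The couplings on $\mathbb Z^d$ are independent, equal to $-1$ with probability $p$ and to $+1$ otherwise. Their average is $\mathbb E$. The Gibbs measure at $\beta=1/T$ is $\mu$, and $\beta_N=\frac12\ln\frac{1-p}{p}$ is the Nishimori value.

Constants $c,C$ depend only on $d$. "Small $p$" means $0<p\le p_0(d)$, so that $\beta\ge\beta_N$ is large.

Energies differ by multiples of 4. Two ground states belong to the same *$k$-valley* if single flips connect them without exceeding the ground-state energy by more than $4k$. The 0-valleys are the ground-state clusters of [1]. Choose a ground state uniformly, and a second one uniformly from its $k$-valley. If $\bar h_k$ is their mean Hamming distance, put
$$Q_k=1-2\bar h_k/N. \tag{1}$$
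Equivalently, $Q_k$ is the squared valley mean of $S_x$, averaged over sites and ground states.

**Contours.** Two edges are *adjacent* if they lie in a common plaquette. A *cut* is the edge boundary $\Gamma=\partial B$ of a finite set $B=\operatorname{int}\Gamma$. It *surrounds* the sites of $B$. Cuts are exactly the finite edge sets that meet every plaquette evenly, so each connected component of a cut is a cut.

We identify a state $S$ with the cut $\partial\{S=-1\}$ and call its components *contours*. Their interiors lie in $\Lambda$, and $S_x=-1$ exactly when an odd number of them surround $x$. Up to a constant, the energy of a state $\Gamma$ is $2J(\Gamma)$, where $J(\Gamma)=\sum_{e\in\Gamma}J_e$. We write $S^B$ for $S$ with the spins in $B$ reversed.

We use four elementary facts.

**(a) Counting.** With $\kappa=6e(d-1)$, at most $\kappa^n$ connected sets of $n$ edges contain a given edge. At most $n\kappa^n$ contain a connected cut surrounding $x$, since they contain one of the first $n$ edges of a fixed ray from $x$. A connected cut $\gamma$ has $|\operatorname{int}\gamma|\le|\gamma|^2$.

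**(b) Erasing** (Peierls' argument; for random bonds cf. [10]). Reversing $\operatorname{int}\Gamma$ shows, for $\beta\ge\beta_N$, that
$$\mu(\text{the state contains }\Gamma)\le\min(1,e^{-2\beta J(\Gamma)})\le e^{-\beta_NJ(\Gamma)}.$$
The average of the last expression is at most $(2\sqrt p)^{|\Gamma|}$.

**(c) Shrinking.** The lexicographically last site of a set has at most $d$ neighbours in it. Deleting such sites one at a time gives $B=B_0\supset B_1\supset\dots\supset\emptyset$ with $|\partial B_j|\le|\partial B|$.

**(d) Dense sets.** A finite connected edge set is *dense* if at least one eighth of its edges are negative. For a given set of $n$ edges this has probability at most $(2p^{1/8})^n$. A contour that is not dense has $2J(\gamma)>|\gamma|$. All contours of a ground state are dense.

## 3 Method and dynamics

Each spin flips at the Metropolis rate $\min(1,e^{-\beta\Delta H})$. Let $P_t$ be the semigroup, with norms and scalar products taken in $L^2(\mu)$. The Dirichlet form is
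$$\mathcal D(h)=\sum_{\{S,S'\}}\min(\mu(S),\mu(S'))\,(h(S)-h(S'))^2,$$
summed over pairs that differ by one flip. The equilibrium correlation function is
$$q(t)=\frac1N\sum_x\langle S_x(0)S_x(t)\rangle .$$
Its limit is $q_\infty=1-2\bar h/N$, where $\bar h$ is the mean Hamming distance of two independent equilibrium states. The difference $q(t)-q_\infty$ is the site average of
$$C_x(t)=\|P_{t/2}(S_x-\mu S_x)\|^2 .$$

The spectral theorem gives
$$\|P_{t/2}g-g\|^2\le t\,\mathcal D(g). \tag{2}$$
It also gives
$$\langle\varphi,h\rangle^2\le R\,\mathcal D(h)\ \text{ for all }h\quad\Longrightarrow\quad\|P_{t/2}\varphi\|^2\le R/(et). \tag{3}$$
To see (3), put $\psi=P_{t/2}\varphi$ and $h=P_{t/2}\psi$. Then $\langle\varphi,h\rangle=\|\psi\|^2$ and $\mathcal D(h)\le\|\psi\|^2/(et)$.

Our main tool bounds the dynamics by a static quantity. It combines Houdayer's two-replica cluster move [11], a relative of disagreement percolation [12], with the path method of Jerrum and Sinclair [13].

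Let $S,S'$ be independent with law $\mu$, and put $\tau=SS'$. If $\tau_x=-1$, let $\gamma$ be the smallest contour of $\tau$ surrounding $x$, with ties broken by a fixed rule. Let $\varepsilon_x(m)$ be the probability that $\tau_x=-1$ and $|\gamma|>m$.

**Proposition.** *For every choice of ±1 couplings, every $\beta$, every $t>0$ and every integer $m\ge0$,*
$$C_x(t)\le\frac{2m^4\kappa^me^{2\beta m}}{t}+8\,\varepsilon_x(m). \tag{4}$$

*Proof.* Let $\mathsf E$ denote the average over both replicas. Then
$$S_x-\mu S_x=2\,\mathsf E[S_x\mathbf 1_{\tau_x=-1}\mid S]=\varphi_1+\varphi_2,$$
where $\varphi_1$ comes from the event $I=\{\tau_x=-1,\ |\gamma|\le m\}$ and $\varphi_2$ from the rest. By Jensen's inequality, $\|\varphi_2\|^2\le4\varepsilon_x(m)$.

On $I$, reverse *both* replicas on $B=\operatorname{int}\gamma$. This leaves $\tau$, and hence $\gamma$, unchanged. It also conserves the total energy, because $S_yS_z+S'_yS'_z=0$ on every edge $yz$ of $\gamma$. The map is therefore a measure-preserving involution of $I$ that reverses $S_x$. Consequently
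$$\langle\varphi_1,h\rangle=\mathsf E\big[S_x\mathbf 1_I\,(h(S)-h(S^B))\big].$$
By Cauchy–Schwarz,
$$\langle\varphi_1,h\rangle^2\le\sum_B\sum_S\mu(S)\,(h(S)-h(S^B))^2,$$
where, by (a), $B$ runs over at most $m^2\kappa^m$ sets.

Join $S^B$ to $S$ through the states $S^{B_j}$ of (c). Each has energy at most $H(S)+2m$. There are at most $m^2$ steps, and they flip distinct sites. By Cauchy–Schwarz along this path, the inner sum is at most $2m^2e^{2\beta m}\mathcal D(h)$. Now apply (3) to $\varphi_1$, and use that $P_{t/2}$ is a contraction for $\varphi_2$. ∎

## 4 Results and discussion

**Theorem 1 (plateaus).** *Let $p$ be small, and let $k\ge0$ be an integer with $k+1\le c\,p^{-1/(16d)}$. If $\beta\to\infty$, $te^{-4k\beta}\to\infty$ and $te^{-4(k+1)\beta}\to0$, then*
$$\sup_L\ \mathbb E\,|q(t)-Q_k|\longrightarrow0 .$$

**Theorem 2 (decay).** *Let $p$ be small, $\beta\ge\beta_N$ and $t\ge1$. Then*
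$$p^{C}\,t^{-CT\ln(1/p)}\ \le\ \mathbb E\,[q(t)-q_\infty]\ \le\ 9\,t^{-T\ln(1/p)/48}. \tag{5}$$
*The upper bound holds for all $L$. The lower bound holds whenever $L^{d-1}\ge C(1+T\ln t)$.*

### Proof of Theorem 1

Fix a site $x\in\Lambda$ and put $K=32(k+1)$. Distances are in the maximum norm.

**Step 1: a finite region around $x$.** The *halo* of a dense set consists of the sites within distance $K$ of its endpoints. We claim that the union of all halos has only finite components, almost surely.

By (a), (d) and the Borel–Cantelli lemma, each site lies in finitely many halos. An infinite component would therefore contain an infinite chain of dense sets in which only consecutive halos overlap or touch. Among the first $j$ sets, those of even index are disjoint, and so are those of odd index. One of these two families carries at least half of the total size. Hence the expected number of chains of length $j$ starting at a given site is at most
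$$\Big(CK^d\sum_{n\ge1}n\kappa^n(2p^{1/8})^{n/2}\Big)^j .$$
This tends to zero under the hypothesis on $k$, which proves the claim.

Only finitely many dense connected cuts surround $x$. Take the smallest cube centred at $x$ that contains them all. Add the halo components that meet it, and fill in all holes. The resulting finite set $W$ has a connected complement, and

> (∗) every halo is either contained in $W$ or disjoint from $W$.

The law of $|W|$ does not depend on $x$, $L$ or $\beta$. Below, $C_W$ denotes quantities that depend only on $d$, $k$ and $|W|$.

A *local state* is a cut $\partial B$ with $B\subset W\cap\Lambda$. Its *excess* is its energy above the minimum over local states, and the minimisers are the *local ground states*. The local states of excess at most $4k$ split into *classes*, the components under single flips.

A contour *touches* $W$ if some edge of it has an endpoint in $W$. It is *inner* if every edge does, and *short* if it has fewer than $K/4$ edges. For a state $S$, let $\Theta$ be the union of its touching contours and $\Psi$ the union of its inner contours. Then $\Psi$ is a local state.

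Call $S$ *regular* if every touching contour is dense or short and $\Psi$ has excess at most $4k$. Let $\mathcal R$ be the event that $\Theta$ is a local ground state.

**Step 2: irregular states are rare.** Erasing a contour that is neither dense nor short lowers the energy by more than $8(k+1)$. By (a), (b) and (d), such a contour touches $W$ with probability at most $C_We^{-\beta K/8}$.

Otherwise $\Theta$ takes one of at most $C_W$ values. Replace $\Theta$ by a fixed local ground state. This lowers the energy by the excess of $\Psi$ plus $2J(\Theta\setminus\Psi)$. The last term is positive unless $\Theta=\Psi$, because by (∗) the contours of $\Theta\setminus\Psi$ are not dense. For given $\Theta$ the replacement is injective. Therefore
$$\mu(\text{irregular})\le C_We^{-4(k+1)\beta},\qquad \mu(\mathcal R^c)\le C_We^{-4\beta}. \tag{6}$$

The same two operations show that all states within $4k$ of the ground-state energy are regular, and that all ground states lie in $\mathcal R$.

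A state in $\mathcal R$ has the form $\xi\cup\omega$, where $\xi$ is a local ground state and $\omega$ consists of the contours not touching $W$. By (∗), local ground states stay at distance at least $K$ from $W^c$. So $\xi$ can be changed freely at fixed $\omega$ and fixed energy. In particular $\xi$ is uniformly distributed, both under $\mu(\cdot\mid\mathcal R)$ and among the ground states.

**Step 3: a flip between regular states preserves the class of $\Psi$.** A flip at $y$ affects only contours that contain, or are adjacent to, an edge at $y$.

Suppose $\operatorname{dist}(y,W^c)>K/2$. The affected contours touch $W$, so they are dense or short. In either case they are inner. Hence $\Psi$ changes by the flip at $y$.

Suppose instead $\operatorname{dist}(y,W^c)\le K/2$. By (∗), an affected inner contour is not dense. It is thus short and lies within distance $K$ of $W^c$. A single negative edge is a dense set, so (∗) shows that all its edges are positive.

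Let $\partial B$ be the union of these contours and $\Gamma_0=\Psi\setminus\partial B$. Along the sequence (c),
$$J(\Gamma_0\triangle\partial B_j)\le J(\Gamma_0)+|\partial B|=J(\Psi).$$
So $\Psi$ is in the class of $\Gamma_0$. The set $\Gamma_0$ of unaffected inner contours is the same before and after the flip, which completes Step 3.

Let $v(\Psi)$ be the mean spin at $x$ over the local ground states in the class of $\Psi$, or $0$ if there are none. By Step 3, the class is constant on each $k$-valley. Conversely, any local path can be run with $\omega$ fixed, since the energies add. Thus a $k$-valley is the product of the local ground states of one class with a set of outer parts $\omega$.

No dense contour outside $W$ surrounds $x$, so the valley mean of $S_x$ equals $v$. It follows that $Q_k=N^{-1}\sum_xQ_{k,x}$, where $Q_{k,x}$ is the mean of $v^2$ over the local ground states.

**Step 4: the dynamics.** Put $g=v(\Psi)$ on regular states and $g=0$ otherwise. By Step 3, $g$ changes only in flips between a regular and an irregular state. Such flips occur within distance $K$ of $W$. By (6),
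$$\mathcal D(g)\le C_We^{-4(k+1)\beta},\qquad \big|\,\|g\|^2-Q_{k,x}\big|\le C_We^{-4\beta}.$$

On $\mathcal R$ let $\varphi$ be the spin of $\xi$ at $x$ minus $v(\xi)$, and put $\varphi=0$ elsewhere. On $\mathcal R$ we have $S_x=g+\varphi$ unless a contour that is not dense surrounds $x$. Hence
$$\|S_x-g-\varphi\|^2\le C_We^{-\beta}.$$

At fixed $\omega$, the function $\varphi$ sums to zero over the local ground states of each class. So $\langle\varphi,h\rangle$ is a weighted sum of differences $h(\xi\cup\omega)-h(\xi'\cup\omega)$, with $\xi$ and $\xi'$ in one class. Join these by local paths within the class. Every state on such a path has weight at least $e^{-4k\beta}\mu(\xi\cup\omega)$, and each transition determines $\omega$. Cauchy–Schwarz gives
$$\langle\varphi,h\rangle^2\le C_We^{4k\beta}\mathcal D(h).$$

Now (2) and (3) yield
$$\|P_{t/2}S_x-g\|^2\le C_W\,\eta,\qquad \eta=e^{-\beta}+e^{4k\beta}/t+te^{-4(k+1)\beta}.$$
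Since $\langle S_x(0)S_x(t)\rangle=\|P_{t/2}S_x\|^2$, we obtain
$$\mathbb E|q(t)-Q_k|\le\mathbb E\min(1,C_W\sqrt\eta).$$
The right side does not depend on $L$, and it tends to zero with $\eta$. ∎

### Proof of Theorem 2: upper bound

Each edge of the contour $\gamma$ of $\tau$ belongs to a contour of $S$ or of $S'$. Let $\Gamma$ and $\Gamma'$ be the unions of the contours of $S$ and of $S'$ that share an edge with $\gamma$. Then $\Gamma\cup\Gamma'$ is connected and contains $\gamma$.

A set of $n$ edges can be written as such a union in at most $3^n$ ways, and one of the two parts has at least $n/2$ edges. Applying (b) to that part, and using (a), gives
$$\mathbb E\,\varepsilon_x(m)\le\sum_{n>m}n(3\kappa)^n(2\sqrt p)^{n/2}\le p^{(m+1)/8}.$$

Choose $m=\lfloor(T\ln t)/6\rfloor$ in (4). Since $\beta$ is large, the first term is at most $e^{3\beta m}/t\le t^{-1/2}$. The average of the second is at most $8p^{(T\ln t)/48}$. Since $T\ln(1/p)\le3$, the upper bound follows. ∎

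### Proof of Theorem 2: lower bound

Following the idea of [4,5], we use a rare droplet whose surface costs no energy. Here the surface is made neutral by frustration. The interior has to remain typical, since a clean interior would cost a probability exponentially small in the volume.

**Step 1: a neutral surface.** Let $A\subset\Lambda$ be a cube of even side $\ell\ge\ell_0(d)$, with coordinates $1,\dots,\ell$. Let $E(A)$ be its internal edges and $m=|\partial A|=2d\ell^{d-1}$.

Pair each edge of $\partial A$ in direction $i$ with its neighbour in direction $i+1$ (mod $d$), matching the coordinates $2j-1$ and $2j$. Each pair spans a plaquette, whose other two edges we call *rungs*. These plaquettes are edge-disjoint. A pair is *central* if all its transverse coordinates lie in $[3,\ell-2]$.

Let $F$ consist of $\partial A$ and the rungs of the non-central pairs. It is connected, with $|F|\le2m$ and $|F\setminus\partial A|\le C\ell^{d-2}$. Prescribe opposite couplings on the two edges of each pair, and $+1$ on $F\setminus\partial A$. This pattern has probability at least $p^{2m}$, and $J(\partial A)=0$.

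For any cut $\Gamma$, put $n(\Gamma)=|\Gamma\setminus F|$. We claim that
$$J(\Gamma\cap F)\ge-n(\Gamma)/2. \tag{7}$$
A non-central plaquette has one negative edge and meets $\Gamma$ evenly, so it contributes at least $0$. A central pair contributes at least $-1$, and equality requires that exactly one of its edges be in $\Gamma$.

In that case, extend its plaquette by one step inward and one step outward, to a ladder of three plaquettes. By parity, $\Gamma$ contains one of the two middle rungs and one further edge of the ladder's perimeter. These two edges are not in $F$, and different ladders are disjoint. This proves (7).

**Step 2: the other couplings.** Let $M=M(d)\ge4$ bound the number of contours affected by a flip, counted before and after it. Put $\delta=1/(4M)$. We require three conditions on the couplings outside $F$:

1. No dense set disjoint from $F$ is adjacent to $F$.
2. No dense subset of $E(A)\setminus F$ has $\delta\ell^{d-1}$ or more edges.
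3. $Y:=|A|^{-1}\sum_\gamma|\operatorname{int}\gamma|\,e^{-\beta_NJ(\gamma)}\le\delta$, where the sum runs over connected cuts in $E(A)\setminus F$.

Condition 1 is an intersection of at most $Cm$ events, one for each edge adjacent to $F$. By (a), (b), (d) and Markov's inequality, each of these events, and each of conditions 2 and 3, has probability at least $1/2$. All are increasing in the couplings. By Harris' inequality [14] they hold together with probability at least $2^{-Cm}$. Assume from now on that they do.

If $\Gamma$ is a cut and $\Gamma\cup\partial A$ is connected, every component of $\Gamma\setminus F$ is adjacent to $F$. Condition 1 and (7) give
$$J(\Gamma)\ge n(\Gamma)/4. \tag{8}$$
There are at most $2^{2m}\kappa^{n+2m}$ such cuts with $n(\Gamma)=n$.

Call a contour *attached* if it contains, or is adjacent to, an edge of $\partial A$. Let $\Gamma_A$ be the union of the attached contours. Every other contour lies in $E(A)\setminus F$ or has no endpoint in $A$. Erasing $\Gamma_A$ gives
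$$\mu(\Gamma_A=\Gamma)\le e^{-2\beta J(\Gamma)}\mu(\Gamma_A=\emptyset).$$
Summing over $\Gamma$ with (8), we find
$$\mu(\Gamma_A=\emptyset)\ge w:=e^{-C_0m},\qquad C_0=C_0(d). \tag{9}$$

Let $\mathcal F$ be the family of cuts with at least $\delta\ell^{d-1}$ edges in $E(A)$ such that either $\Gamma\cup\partial A$ is connected, or $\Gamma$ is a connected subset of $E(A)\setminus F$. Its members have $n(\Gamma)\ge\delta\ell^{d-1}/2$. They satisfy (8), in the second case by condition 2. Since $\beta$ is large,
$$Z:=\sum_{\Gamma\in\mathcal F}|\Gamma|\,e^{-2\beta J(\Gamma)}\le\sum_{n\ge\delta\ell^{d-1}/2}e^{C(n+m)-\beta n/2}\le e^{-c_1\beta m}, \tag{10}$$
with $c_1=c_1(d)>0$.

**Step 3: a slow observable.** Put $s(\gamma)=-1$ if $\gamma$ surrounds more than half of $A$, and $s(\gamma)=+1$ otherwise. Let $g$ be the product of $s(\gamma)$ over all contours. Define
$$b(\gamma)=\min(|A\cap\operatorname{int}\gamma|,\ |A\setminus\operatorname{int}\gamma|)/|A|.$$
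Then
$$b(\gamma)\le|\gamma\cap E(A)|/\ell^{d-1}. \tag{11}$$
Indeed, join each surrounded site of $A$ to each other site of $A$ that is not surrounded, adjusting the coordinates in order. There are at least $b(\gamma)\ell^{2d}/2$ such paths. Each crosses $\gamma$, and each edge is used at most $\ell^{d+1}/2$ times.

Suppose a flip at $y$ changes $g$. The affected contours, before and after the flip, have interiors with symmetric difference $\{y\}$, and an odd number of them have $s=-1$. If all had $b<\delta$, this symmetric difference would cover three quarters of $A$. So one of them has $b\ge\delta$, and by (11) it belongs to $\mathcal F$. As $y$ is next to this contour, (b) gives
$$\mathcal D(g)\le CZ. \tag{12}$$

On $\{\Gamma_A=\emptyset\}$, reversing $A$ adds the contour $\partial A$. This conserves the energy and reverses $g$. By (9), both values of $g$ have probability at least $w$.

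**Step 4: comparison with the spins.** Let $u=|A|^{-1}\sum_{y\in A}S_y$. If $S_y\ne g$, then $y$ lies in the minority part of $A$ for some contour. Hence $|u-g|\le2\sum_\gamma b(\gamma)$.

Outside an event of probability at most $Z$, neither $\Gamma_A$ nor any unattached contour belongs to $\mathcal F$. Then, by (11), the attached contours contribute at most $\delta$ to $\sum b(\gamma)$. The unattached contours in $E(A)$ have $|\operatorname{int}\gamma|\le\ell|\gamma|/2<|A|/2$, so they have $s=+1$. The remaining contours have $b=0$.

Erasing a contour with $s=+1$ preserves $g$, so for such contours the bound (b) also holds conditionally on $g$. With condition 3, for either sign,
$$\mu\big(|u-g|\,\mathbf 1_{g=\pm1}\big)\le2Z+(2\delta+2Y)\,\mu(g=\pm1)\le\tfrac12\,\mu(g=\pm1).$$
The conditional means of $u$ therefore differ by at least 1, and
$$\operatorname{Cov}(u,g)\ge2\mu(g=1)\,\mu(g=-1)\ge w .$$

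Let $\bar u=u-\mu u$ and $t\le e^{c_1\beta m/2}$. By (2), (10) and (12),
$$\|P_{t/2}\bar u\|\ge\langle\bar u,P_{t/2}g\rangle\ge w-\sqrt{t\,\mathcal D(g)}\ge w/2 .$$
By convexity, the mean of $C_y(t)$ over $A$ is at least $w^2/4$.

Disjoint translates of $A$ cover a fraction at least $2^{-d}$ of $\Lambda$. Including the probabilities from Steps 1 and 2, we get $\mathbb E[q(t)-q_\infty]\ge p^{Cm}$. Choose the smallest admissible $\ell$ with $c_1\beta m/2\ge\ln t$. Then $m\le C(1+T\ln t)$, which gives the lower bound in (5). ∎

### Discussion

Theorem 1 shows that the plateau formula of [1] survives the growth of the system, although a large sample at fixed temperature is almost never in a ground state. It also fixes the escape times. The drop from $Q_{k-1}$ to $Q_k$ occurs at times of order $e^{4k\beta}$, so the effective barrier tends to the true one, uniformly in $N$.

These drops are real. Put $t=e^{(4k+2)\beta}$ in (5) and let $\beta\to\infty$. For $k$ as in Theorem 1 and $L^{d-1}\ge C(k+1)$, this gives
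$$p^{C(k+1)}\le\mathbb E\,[Q_k-Q_\infty]\le9\,p^{k/12},$$
where $Q_\infty$ is (1) with all ground states in one valley. The number of distinct plateaus therefore grows without bound as $p\to0$. At fixed temperature, Theorem 2 shows that no single escape time describes the large system.

In summary, the valleys determine the plateaus of the correlation function at every system size. Their random barriers produce an algebraic decay with an exponent of order $T\ln(1/p)$. We have determined this exponent only up to a constant factor, and for small $p$ the system is ferromagnetically ordered. For the symmetric spin glass, $p=1/2$, only inequality (4) is proved here. It reduces upper bounds on the relaxation to a static estimate for two replicas.

## References

1. J. Krawczyk, S. Kobe, Low-temperature dynamics of spin glasses: Walking in the energy landscape, arXiv preprint (May 2002).
2. J. Beltrán, C. Landim, Stochastic Process. Appl. 121 (2011) 1633.
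3. S. Kim, arXiv:2502.00073.
4. D.A. Huse, D.S. Fisher, Phys. Rev. B 35 (1987) 6841.
5. M. Wouts, arXiv:1206.2952.
6. R. Gheissari, A. Sinclair, arXiv:2106.11296.
7. S. Ganguly, R. Gheissari, arXiv:2611.31180.
8. D. Dhar, M. Randeria, J.P. Sethna, Europhys. Lett. 5 (1988) 485.
9. K.S. Alexander, F. Cesi, L. Chayes, C. Maes, F. Martinelli, J. Stat. Phys. 92 (1998) 337.
10. T. Horiguchi, T. Morita, J. Phys. A 15 (1982) L75.
11. J. Houdayer, Eur. Phys. J. B 22 (2001) 479.
12. J. van den Berg, Commun. Math. Phys. 152 (1993) 161.
13. M. Jerrum, A. Sinclair, SIAM J. Comput. 18 (1989) 1149.
14. T.E. Harris, Proc. Cambridge Philos. Soc. 56 (1960) 13.
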